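\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\caln}{\mathcal N}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of the L\"uck--Osin theorem]{A short proof of the L\"uck--Osin theorem on the first $L^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary lower bound for the first $L^2$-Betti number of a group defined by a chain of finite index normal subgroups of a free group. It yields short proofs of both results of L\"uck and Osin: the inequality between ordinary and $L^2$-Betti numbers, and the existence of $n$-generated residually finite $p$-groups whose first $L^2$-Betti number is arbitrarily close to $n-1$.
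\end{abstract}

\maketitle

\section{Introduction}

Consider a finitely generated group $G$ together with finite index normal subgroups
\begin{equation}\label{chain}
N_1\ge N_2\ge\ldots,\qquad \bigcap_{i=1}^\infty N_i=\{1\}.
\end{equation}
When $G$ is finitely presented, the ratios $b_1(N_i)/[G:N_i]$ converge to the first $L^2$-Betti number $b_1^{(2)}(G)$, by L\"uck's approximation theorem \cite{L94}. L\"uck and Osin \cite{LO} determined what remains of this without finite presentability. One inequality survives.

\begin{thm}[L\"uck--Osin]\label{main1}
If $G$ is finitely generated and $(N_i)$ is a chain as in \eqref{chain}, then
\[
b_1^{(2)}(G)\ge\limsup_{i\to\infty}\frac{b_1(N_i)}{[G:N_i]}.
\]
\end{thm}

The other one fails, because subgroups of a torsion group have $b_1=0$.

\begin{thm}[L\"uck--Osin]\label{main2}
Let $p$ be a prime. Then some finitely generated, infinite, residually finite $p$-group $Q$ has $b_1^{(2)}(Q)>0$.
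\end{thm}

The purpose of this note is to prove both theorems directly, the second in the full quantitative form obtained in \cite{LO} (Theorem \ref{quant} below). In the original proof, Theorem \ref{main1} is derived from the approximation theorem. It is then applied to the residually $p$-finite quotients of a sequence of finitely presented groups, which are controlled by means of virtual deficiency, and Pichot's semicontinuity theorem \cite{Pi} is used to pass to the limit. We use none of these tools. Apart from the basic properties of von Neumann dimension, our only analytic ingredient is Kazhdan's trace argument \cite{Kaz}, which is reproduced in Lemma \ref{semi}.

The closest later work is that of Kionke and Schesler \cite{KS}, who build torsion groups with positive first $L^2$-Betti number from towers of finite groups. We use their rule that the order of an element is frozen once it passes a threshold. Their groups involve infinitely many primes, and their estimate \cite[Proposition 3.2]{KS} requires homology over fields $\mathbb F_{p_i}$ with $p_i\to\infty$, so it does not give Theorem \ref{main2}. That estimate also rests on an approximation theorem and on a bound for torsion in homology. The count of conjugates of a power in Section \ref{sec:p} is a familiar device, see \cite{OO,Os11,SP}. Osin \cite{Os22} has given a short account of this circle of ideas, aimed only at proving that the resulting torsion group is infinite.

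The simplification here comes from Proposition \ref{key}. It bounds $b_1^{(2)}$ using rational homology at the finite levels, but asks each relation of the group to be accounted for only from some level on. In this form the bound applies to torsion groups directly, and its hypothesis can be met by choosing one exponent large enough at each level.

\section{A lower bound for the first $L^2$-Betti number}

Throughout, $F$ is a free group with a basis $X$ of $n<\infty$ elements. If $K$ is normal in $F$, then $F$ acts on $H_1(K;\Q)=K/[K,K]\otimes\Q$ by conjugation, and $K$ acts trivially.

\begin{prop}\label{key}
Let $K_1\ge K_2\ge\ldots$ be finite index normal subgroups of $F$ with intersection $R$, and write $[u]_i$ for the class of $u\in K_i$ in $H_1(K_i;\Q)$. Let $V_i\subseteq H_1(K_i;\Q)$ be $F$-invariant subspaces. Assume that for each $w\in R$ we have $[w]_i\in V_i$ for all but finitely many $i$. Then
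\[
b_1^{(2)}(F/R)\ge n-1-\liminf_{i\to\infty}\frac{\dim_\Q V_i}{[F:K_i]}.
\]
\end{prop}

Put $G=F/R$ and $G_i=F/K_i$, and let $P$ be any one of these groups. The Cayley graph of $P$ has edge set $P\times X$, where $(g,x)$ goes from $g$ to $gx$. For $g\in P$ and $w\in F$, let $c_P(g,w)\in\Z[P\times X]$ be the $1$-chain of the path that starts at $g$ and is labelled by $w$. Given a finite set $W\subseteq R$, define
\[
D_P\colon\ell^2(P\times W)\to\ell^2(P\times X),\qquad \delta_{(g,w)}\mapsto c_P(g,w).
\]
This operator is right multiplication by the image in $\Z P$ of the Fox matrix $J=(\partial w/\partial x)_{w\in W,\,x\in X}$, which has entries in $\Z F$ and does not depend on $P$. Each letter of each $w\in W$ contributes a summand of norm $1$ to $D_P$, so $\|D_P\|\le C:=1+\sum_{w\in W}|w|$.

Recall that the von Neumann trace of a $P$-equivariant operator $T$ on $\ell^2(P\times W)$ is $\tr_P T=\sum_{w\in W}\langle T\delta_{(1,w)},\delta_{(1,w)}\rangle$, and that the dimension $\dim_P$ of a closed invariant subspace is the trace of the orthogonal projection onto it. Set
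\[
\rk_P(W)=\dim_P\overline{\operatorname{im}D_P}=|W|-\dim_P\ker D_P.
\]
For finite $P$ this is the ordinary rank of $D_P$ divided by $|P|$.

\begin{lem}[Kazhdan's inequality]\label{semi}
For every finite $W\subseteq R$, we have $\rk_G(W)\le\liminf_{i}\rk_{G_i}(W)$.
\end{lem}

\begin{proof}
The operator $T_P=1-C^{-2}D_P^*D_P$ satisfies $0\le T_P\le 1$. By the spectral theorem, its powers decrease strongly to the projection onto $\ker D_P$. Hence
\begin{equation}\label{sup}
\rk_P(W)=\sup_{m\ge1}\tr_P(1-T_P^m).
\end{equation}
Fix $m$, and let $\sum_f a_ff\in\Q F$ be the sum of the diagonal entries of the matrix $1-(1-C^{-2}JJ^*)^m$. Then $\tr_P(1-T_P^m)$ is the sum of the $a_f$ over those $f$ that are trivial in $P$. Only finitely many $a_f$ are nonzero, and for large $i$ each of the corresponding elements $f$ lies in $K_i$ if and only if it lies in $R$. Thus, for large $i$,
\[
\tr_G(1-T_G^m)=\tr_{G_i}(1-T_{G_i}^m)\le\rk_{G_i}(W).
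\]
Take the lower limit in $i$ and then apply \eqref{sup} to $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We start from the standard description of $b_1^{(2)}$ by a presentation (compare \cite[Section 2]{EL}). Choose a classifying space for $G$ whose $2$-skeleton is the complex of $\langle X\mid R\rangle$. By definition, $b_1^{(2)}(G)$ is the dimension, over the group von Neumann algebra $\caln(G)$, of the homology of
\[
\textstyle\bigoplus_{w\in R}\caln(G)\xrightarrow{\ \partial_2\ }\caln(G)^n\xrightarrow{\ \partial_1\ }\caln(G).
\]
This dimension is additive in short exact sequences, and the dimension of a directed union of submodules is the supremum of their dimensions \cite[Theorem 6.7]{L02}. In particular $\dim\ker\partial_1\ge n-1$. The restriction of $\partial_2$ to the summands indexed by a finite set $W$ is given by the matrix $J$. Its image has dimension $\rk_G(W)$, as the algebraic and Hilbert space dimensions agree for finite matrices \cite[Theorem 6.24]{L02}. Therefore
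\begin{equation}\label{betti}
b_1^{(2)}(G)\ge n-1-\sup\{\rk_G(W)\mid W\subseteq R\text{ finite}\}.
\end{equation}

Now fix a finite set $W\subseteq R$. Elements of $K_i$ label loops in the Cayley graph of $G_i$, so $u\mapsto c_{G_i}(1,u)$ is a homomorphism on $K_i$. It induces a linear map $z_i\colon H_1(K_i;\Q)\to\Q[G_i\times X]$. If $w\in W$ and $f\in F$ represents $g\in G_i$, then
\[
c_{G_i}(g,w)=z_i\bigl([fwf^{-1}]_i\bigr),
\]
because the edges traversed along $f$ and back along $f^{-1}$ cancel. For large $i$, the invariant subspace $V_i$ contains the classes of all elements of $W$, and hence of all their conjugates. So every column of $D_{G_i}$ lies in $z_i(V_i)$, which gives $\rk_{G_i}(W)\le\dim_\Q V_i/[F:K_i]$. It remains to combine this with Lemma \ref{semi} and \eqref{betti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $G$ is finite, the right side is $0$. Otherwise $[G:N_i]\to\infty$. Write $G=F/R$, let $K_i$ be the preimage of $N_i$ in $F$, and let $V_i$ be spanned by the classes of all elements of $R$. Then $H_1(K_i;\Q)/V_i\cong H_1(N_i;\Q)$, so Schreier's index formula gives
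\[
\dim_\Q V_i=(n-1)[G:N_i]+1-b_1(N_i).
\]
Now apply Proposition \ref{key}.
\end{proof}

\section{Construction of the $p$-groups}\label{sec:p}

Theorem \ref{main2} is contained in the next statement, which is \cite[Theorem 4.1]{LO}.

\begin{thm}\label{quant}
Given a prime $p$, an integer $n\ge2$ and $\e>0$, there is an infinite residually finite $p$-group $Q$ on $n$ generators with $b_1^{(2)}(Q)\ge n-1-\e$.
\end{thm}

\begin{proof}
We may assume that $\e<1$. List the elements of $F$ as $f_1,f_2,\ldots$. We define normal subgroups $F=K_1\ge K_2\ge\ldots$ of $p$-power index in $F$.

Given $K_i$, let $m_{ij}$ be the order of $f_j$ in $F/K_i$. Let $V_i\subseteq H_1(K_i;\Q)$ be spanned by the classes of all $F$-conjugates of the powers
\begin{equation}\label{frozen}
f_j^{m_{ij}}\quad\text{with}\quad m_{ij}\ge 2^j/\e,
\end{equation}
and put $L_i=\{u\in K_i\mid [u]_i\in V_i\}$. The subgroup $L_i$ is normal in $F$. The quotient $K_i/L_i$ is finitely generated and embeds in the vector space $H_1(K_i;\Q)/V_i$, so it is free abelian of finite rank. Consequently the subgroups $L_iK_i^{p^t}$, $t\ge1$, are normal and of $p$-power index in $F$, and they decrease to $L_i$. We set $K_{i+1}=L_iK_i^{p^t}$, where $t$ is so large that
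\begin{equation}\label{sep}
K_{i+1}\cap\{f_1,\ldots,f_i\}\subseteq L_i.
\end{equation}
Let $R=\bigcap_iK_i$ and $Q=F/R$. This group is $n$-generated and residually finite.

\smallskip
\emph{$Q$ is a $p$-group.} Fix $j$. The numbers $m_{1j}\le m_{2j}\le\ldots$ are powers of $p$. If $m_{ij}\ge2^j/\e$, then $f_j^{m_{ij}}\in L_i\le K_{i+1}$, and so $m_{i+1,j}=m_{ij}$. Thus the sequence cannot increase once it has reached $2^j/\e$, and hence it is bounded. Its maximum $m$ is a power of $p$ with $f_j^m\in R$.

\smallskip
\emph{The subspaces $V_i$ are small.} Since $f_j$ commutes with its powers and $K_i$ acts trivially on $H_1(K_i;\Q)$, the class of $g^{-1}f_j^{m_{ij}}g$ depends only on the coset $\langle f_j\rangle K_i\,g$. There are $[F:K_i]/m_{ij}$ such cosets. Summing over the powers in \eqref{frozen}, we get
\[
\dim_\Q V_i\le\sum_{j=1}^\infty\frac{\e}{2^j}\,[F:K_i]=\e\,[F:K_i].
\]

\emph{Each relation eventually falls into $V_i$.} If $f_j\in R$ and $i\ge j$, then $f_j\in L_i$ by \eqref{sep}, that is, $[f_j]_i\in V_i$.

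\smallskip
Proposition \ref{key} now gives $b_1^{(2)}(Q)\ge n-1-\e>0$. Finite groups have vanishing first $L^2$-Betti number, so $Q$ is infinite.
\end{proof}

\begin{rem}
The example shows exactly where approximation breaks down. Since $Q$ is torsion, at any fixed level $i$ the classes of all elements of $R$ span $H_1(K_i;\Q)$. Yet the conjugates of any fixed finite subset of $R$ span a subspace of dimension at most $\e[F:K_i]$ for all large $i$. Ordinary Betti numbers are governed by the first fact, and $b_1^{(2)}(Q)$ by the second.
\end{rem}

\end{document}
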